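\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}

\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_l}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Dm}{\mathbb{D}^-}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Irrep}{\operatorname{Irrep}}
\newcommand{\FPdim}{\operatorname{FPdim}}

\title{Frobenius Traces and the Crossed $S$-matrix of an $\mathbb{L}$-packet}
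\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $G$ be an algebraic group over $\overline{\mathbb{F}}_q$ with unipotent neutral component, and let $F$ be a Frobenius map of $G$. An $F$-stable minimal idempotent on $G$ determines an $\mathbb{L}$-packet of character sheaves and an $\mathbb{L}$-packet of irreducible characters of the pure inner forms of $G^F$. Deshpande proved that the matrix relating the two is an explicit multiple of a crossed $S$-matrix, by reducing to Heisenberg idempotents. We give a direct proof, which applies to all minimal idempotents at once and uses no induction functors or Heisenberg groups. The main step is to convolve with an invertible object living on a coset $GF^m$. The Lefschetz formula and Schur's lemma then show that character degrees form a Frobenius--Perron eigenvector. The same object shows that the modular category of the packet is positive integral, a fact which the original proof takes from elsewhere.
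\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be an algebraic group over $\overline{\mathbb{F}}_q$ with Frobenius map $F$. For reductive $G$, Lusztig's theory \cite{L} compares the irreducible characters of $G^F$ with the trace functions of character sheaves. Suppose instead that $G$ is \emph{neutrally unipotent}, that is, $G^\circ$ is unipotent. Boyarchenko and Drinfeld \cite{BD} attach a modular category $\C$ to each minimal idempotent $e\in\D_G(G)$, and its simple objects form an $\mathbb{L}$-packet of character sheaves. Boyarchenko \cite{Bo} showed that the $F$-stable character sheaves give an orthonormal basis of the class functions on the pure inner forms of $G^F$. The matrix expressing this basis through irreducible characters has one block for each $F$-stable $e$.

Deshpande \cite{De2} computed these blocks. He showed that the characters in a block are the simple objects of an invertible $\C$-module category $\M$, and that the block is a multiple of the crossed $S$-matrix of $\M$. His proof passes to an inner form on which $e$ comes from a rational admissible pair. It then transports the problem to a Heisenberg idempotent by an induction equivalence of braided crossed categories. Finally it uses the structure theory of \cite{De1} to de-equivariantize and to count dimensions over a pointed category. The positivity of dimensions in $\C$ is quoted from \cite{De3}. The extension to neutrally solvable groups in \cite{De4} also goes through the Heisenberg case.

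The purpose of this paper is to prove the same theorem without any of these reductions. We work only with the cosets $GF^a$ of $G\rtimes\mathbb{Z}$, and there are three steps.
\begin{enumerate}
\item Convolution with $\C$ preserves $\M$. This follows from an estimate for the $L^2$-norm of a convolution of two local systems. The estimate also gives the power of $q$ in the theorem.
\item A fusion category has only finitely many indecomposable module categories, so some coset $GF^m$ carries an invertible object $P$. The identity of $X*P$ can be written as a Frobenius operator. Computing its trace shows that character degrees are proportional to Frobenius--Perron dimensions.
\item The trace of the braiding of $C*P$ with itself shows that $\dim C>0$ for simple $C\in\C$.
\end{enumerate}
The basic theorems of \cite{BD} and \cite{Bo} are used as black boxes, together with Deligne's theory of weights and three general facts on fusion categories. No result of \cite{De1,De2,De3,De4} is assumed.

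Several ingredients are borrowed. The graded category, the trace $\tr_F$ and the use of the Lefschetz formula to compute the trace of a double braiding come from \cite{De2}. An inner product formula on the cosets $GF^m$ and a compatibility of twists with $\tr_F$ appear in \cite{De3}, and Proposition \ref{lef} is a variant of these. Passing to a sufficiently divisible power of $F$ is the basic device of Shintani descent, as in \cite{De3}. Lemma \ref{packet}(ii) follows the computation of sums of squares of degrees in \cite{Bo} and \cite[\S7]{De2}. Reading off perversity from $L^2$-norms is a technique of Katz \cite{K}, and Lemma \ref{morita} is the usual Morita argument (compare \cite[\S6]{ENO2}).

The results are stated in \S\ref{prelim}. The trace formulas are proved in \S\ref{traces}, and the two main theorems in \S\ref{proofA} and \S\ref{proofB}.

\section{Preliminaries and main results}\label{prelim}

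\subsection{Notation and conventions}
Throughout, $G$ is neutrally unipotent of dimension $d$, and $\pi_0=G/G^\circ$. We pass to perfectizations, so that $F$ is an automorphism. We fix a prime $l\nmid q$ and an isomorphism $\Ql\cong\mathbb{C}$, which defines complex conjugation and weights. Traces on complexes are alternating traces. Convolution $*$ is taken with compact supports and has unit $\delta_1$. We write $\Dm$ for Verdier duality composed with inversion. We say that $X$ \emph{occurs in} $Y$ if it is a direct summand of $Y$.

\subsection{The cosets $GF^a$ and the crossed braiding}\label{cosets}
Let $\tG=G\rtimes F^{\mathbb{Z}}$, and let $G_x$ be the centralizer in $G$ of $x\in\tG$. Let $\D_a=\D_G(GF^a)$ be the conjugation equivariant derived category, so that $\D_a*\D_b\subset\D_{a+b}$.

Let $a\ne0$. By Lang's theorem the $G$-orbits $\langle t\rangle$ in $GF^a$ are unions of components and have finite stabilizers. Hence
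\[
\D_a\cong\bigoplus_{\langle t\rangle}D^b\Rep(G_t)
\]
is semisimple. We write $W_{loc}$ for the local system attached to a representation $W$ of $G_t$. For $X\in\D_a$ and $f\in\End(X)$ put
\[
\tr_F(f)=\sum_{\langle t\rangle}\frac{\tr(f\mid X_t)}{|G_t|},\qquad \Delta(X)=\tr_F(\id_X).
\]
Thus $\Delta(W_{loc})=\dim W/|G_t|$.

Let $X^{(b)}=(F^b)^*X$. For $h=gF^b$, the equivariant structure of $X$ gives isomorphisms
\[
[h]:X_x\longrightarrow X_{g^{-1}xg}=(X^{(b)})_{h^{-1}xh},\qquad [h']\circ[h]=[hh'].
\]
As usual, formulas on stalks abbreviate isomorphisms of complexes. For $X\in\D_a$ and $Y\in\D_b$ we have natural isomorphisms
\[
\beta_{X,Y}:X*Y\to Y*X^{(b)},\qquad \theta_X:X\to X^{(a)}.
\]
The first is induced by the map $(x,y)\mapsto(y,y^{-1}xy)$, the isomorphism $[y]$ on $X_x$ and the flip of tensor factors. The second is $[x]$ on $X_x$. The rule $[h'][h]=[hh']$ gives
\begin{gather}
\beta_{X*X',Y}=(\beta_{X,Y}*1)(1*\beta_{X',Y}),\qquad
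\beta_{X,Y*Y'}=(1*\beta_{X^{(b)},Y'})(\beta_{X,Y}*1),\label{hex}\\
\theta_{X*Y}=(\theta_{X^{(b)}}*\theta_{Y^{(a)}})\,\beta_{Y,X^{(b)}}\,\beta_{X,Y}.\label{twist}
\end{gather}
On $\D_0$ these are the braiding and twist of \cite{BD}, up to reversing both, which does not affect categorical traces. Note that $X*C\cong C*X$ whenever $C\in\D_0$.

An \emph{$F^b$-structure} on $X$ is an isomorphism $\psi:X^{(b)}\to X$. It induces an $F^{br}$-structure for every $r\in\mathbb{Z}$. For $b=0$ we always take $\psi=\id$. If $X\in\D_a$ has an $F^b$-structure $\psi$ and $Y\in\D_b$ has an $F^a$-structure $\psi'$, we put
\[
\gamma_{X,Y}=(\psi*\psi')\,\beta_{Y,X^{(b)}}\,\beta_{X,Y}\in\End(X*Y).
\]
For any $X$ we put
\[
\sigma_X=(1*\theta_X^{-1})\,\beta_{X,X}\in\End(X*X).
\]

\subsection{Trace functions and characters}
Let $X\in\D_a$ have an $F^b$-structure $\psi$. For commuting $x\in GF^a$ and $y\in GF^b$, set
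\[
T_X(x,y)=\tr(\psi\circ[y]\mid X_x).
\]
The groups $G_y$ with $y\in GF$ are the groups of $\Fq$-points of the pure inner forms of $G$. The $G$-invariant functions on commuting pairs $(x,y)\in G\times GF$ form the product, over the orbits $\langle y\rangle$, of the convolution algebras of class functions on $G_y$. This space has the Hermitian form
\[
\langle f,f'\rangle=\sum_{\langle x,y\rangle}\frac{f(x,y)\overline{f'(x,y)}}{|G_x\cap G_y|},
\]
where the sum is over $G$-orbits of pairs. The characters $\chi_W$ of the irreducible representations of all the $G_y$ form an orthonormal basis, and $T_{W_{loc}}(y,x)=\overline{\chi_W(x,y)}$. For $C\in\D_0$ with an $F$-structure, $T_C$ is the usual ``trace of Frobenius'' function.

\subsection{Character sheaves on neutrally unipotent groups}
Fix a minimal idempotent $e\in\D_0$ with $F^*e\cong e$. Let $\E_a\subset\D_a$ be the full subcategory of objects $X$ with $e*X\cong X$. The next two theorems are written in \cite{BD,Bo} for unipotent groups. As in \cite{De2}, we use them for neutrally unipotent groups.

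\begin{thm}[{\cite[Thm.~1.15, Prop.~1.19]{BD}}]\label{BD}
(i) There is an arrow $u:\delta_1\to e$ which becomes an isomorphism after convolution with $e$.\\
(ii) There is an integer $n$ such that $e[-n]$ is perverse and $\Dm e\cong e[-2n]$.\\
(iii) The objects $C\in\E_0$ with $C[-n]$ perverse form a modular category $\C=\M_{G,e}$ with unit $e$, and $\E_0\cong D^b(\C)$.
\end{thm}

Thus $X\in\E_a$ if and only if $u*\id_X$ is invertible, and $\bigoplus_a\E_a$ is monoidal with unit $e$. The functional dimension of $e$ is $d_e=(d-n)/2$. The simple objects of $\C$ are the character sheaves in the $\mathbb{L}$-packet of $e$.

We give $e$ the unique $F$-structure compatible with $u$. The $\mathbb{L}$-packet of characters is
\[
\Irrep_e=\{W:\ T_e*\chi_W=\chi_W\}.
\]

\begin{thm}[{\cite[Thm.~2.17]{Bo}}]\label{Bo}
(i) An $F$-stable simple object of $\C$, with any $F$-structure, is pure.\\
(ii) For suitably scaled $F$-structures, the functions $T_C$ of the $F$-stable simple objects $C\in\C$ form an orthonormal basis of the span of $\{\chi_W\}_{W\in\Irrep_e}$.
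\end{thm}

Part (i) will be used only for $e$. Part (ii) only serves to interpret the numbers $\langle T_C,\chi_W\rangle$ as the entries of a transition matrix.

\subsection{Module categories and crossed $S$-matrices}
We need the following facts about a spherical fusion category $\C$.
\begin{itemize}
\item[(F1)] Up to equivalence, $\C$ has finitely many indecomposable module categories \cite[Cor.~2.35]{ENO1}.
\item[(F2)] The only character of $K_0(\C)$ which is positive on simple objects is $\FPdim$. If its values are integers, then $\C$ is pseudo-unitary, so $\dim C=\pm\FPdim C$ for simple $C$ \cite[\S8, Prop.~8.24]{ENO1}.
\item[(F3)] A \emph{module trace} on a module category is a nondegenerate trace on endomorphisms which is compatible with partial traces over objects of $\C$. On an indecomposable module category it is unique up to a scalar. If $\dim C=\FPdim C$ for all $C$, there is one for which all simple objects have positive dimension \cite[Props.~4.4, 5.8]{S}.
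\end{itemize}
A module trace is \emph{normalized} if the squares of the dimensions of the simple objects add up to $\dim\C$. A module category $\M$ over a braided $\C$ is a bimodule category. It is \emph{invertible} if the right action identifies $\C$ with the category $\Fun_\C(\M,\M)$ of left module endofunctors \cite[Prop.~4.2]{ENO2}.

Return to $\C=\M_{G,e}$. Let $\M_a\subset\E_a$ consist of the objects $M$ with $M[-n]$ perverse. Thus $\M_0=\C$, and $\M:=\M_1$ is the category $\M_{GF,e}$ of \cite{De2}. Once $\M$ is known to be an invertible module category with a normalized trace $\tr_\M$, its \emph{crossed $S$-matrix} is
\[
S_{C,M}=\tr_\M(\gamma_{C,M}).
\]
Here $M$ runs over the simple objects of $\M$, and $C$ over the $F$-stable simple objects of $\C$, each with a chosen $F$-structure. This is the matrix of \cite[\S2.3.1]{De2}. Indeed, by \eqref{hex} the double braiding $C*M\to F^*C*M$ intertwines the two module functor structures given by the braiding and its reverse. This is the property which defines the autoequivalence of $\C$ attached to $\M$ in \cite[\S5]{ENO2}.

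\subsection{Main results}
The following are Theorems 2.27 and 2.30 of \cite{De2}, together with the positivity theorem of \cite{De3}.

\begin{thm}\label{A}
(i) The category $\M$ is semisimple and $\E_1\cong D^b(\M)$. The map $W\mapsto M_W:=W_{loc}[d+n]$ is a bijection from $\Irrep_e$ to the set of simple objects of $\M$.\\
(ii) Convolution makes $\M$ an invertible $\C$-module category.
\end{thm}

\begin{thm}\label{B}
(i) For every simple $C\in\C$ we have $\dim C=\FPdim C\in\mathbb{Z}_{>0}$.\\
(ii) The category $\M$ has exactly two normalized module traces $\pm\tr^+$, and the one with positive dimensions is
\[
\tr^+=(-1)^{2d_e}\,\frac{q^{d}\sqrt{\dim\C}}{q^{d_e}}\,\tr_F .
\]
(iii) Let $S^+$ be the crossed $S$-matrix for $\tr^+$. For every simple $C\in\C$ with an $F$-structure and every $W\in\Irrep_e$,
\[
\langle T_C,\chi_W\rangle=\frac{q^{d_e}}{q^{d}\sqrt{\dim\C}}\;S^+_{C,M_W}.
\]
\end{thm}

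\begin{rk}
The trace called $\tr_{F,e}$ in \cite{De2} is normalized, so it equals $\pm\tr^+$, and (iii) holds for it up to this sign. Evaluating (ii) on $\id_{M_W}$ gives the formula of \cite{De2} for $\dim W$.
\end{rk}

\section{The trace formulas}\label{traces}

\begin{prop}\label{lef}
(i) Let $X\in\D_a$ and $X'\in\D_{a'}$ have $F^b$-structures, with $b>0$. Then
\[
T_{X*X'}(t,y)=\sum_{xx'=t}T_X(x,y)\,T_{X'}(x',y),
\]
where $x\in GF^a$ and $x'\in GF^{a'}$ commute with $y$.\\
(ii) Let $X\in\D_a$ have an $F^b$-structure and $Y\in\D_b$ an $F^a$-structure, with $a+b>0$. Then
\[
\tr_F(\gamma_{X,Y})=\sum_{\langle x,y\rangle}\frac{T_X(x,y)\,T_Y(y,x)}{|G_x\cap G_y|},
\]
summed over the orbits of commuting pairs in $GF^a\times GF^b$.\\
(iii) If $X\in\D_a$ with $a>0$, then $\tr_F(\sigma_X)=\Delta(X)$.
\end{prop}

\begin{proof}
The stalk at $t$ of a convolution is $R\Gamma_c(Z_t,K)$, where $Z_t=\{(x,x'):xx'=t\}$ and $K$ is an exterior product. In each case our operator is induced by an isomorphism $\phi^*K\to K$ for a map $\phi:Z_t\to Z_t$. In the coordinate $x=gF^a$, this map has the form $g\mapsto vF^c(g)^{\pm1}v'$ with $c>0$ and $v,v'\in G$. Since $v$ and $v'$ lie in a finite $F$-stable subgroup, some power of $\phi$ equals the same power of $F^c$. So $\phi$ is the Frobenius map of an $\mathbb{F}_{q^c}$-structure on $Z_t$, and the Grothendieck--Lefschetz formula applies.

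In (i), $\phi$ is conjugation by $y$, and this gives the formula at once.

In (ii), $\phi$ is conjugation by $t$, and $c=a+b$. Its fixed points are the commuting pairs $(x,y)$ with $xy=t$. At such a point the operator is $\psi[y]\otimes\psi'[x]$. Now divide by $|G_t|$ and sum over $\langle t\rangle$.

In (iii), $\phi(x,x')=(xx'x^{-1},x)$. This is $x\mapsto tx^{-1}$, so $c=a$. The fixed points are the pairs $(x,x)$ with $x^2=t$. At such a point the operator is the flip of $X_x\otimes X_x$, whose trace is $\tr(\id\mid X_x)$. Again divide by $|G_t|$ and sum over $\langle t\rangle$.
\end{proof}

Taking $(a,b)=(0,1)$ in (ii), we recover the inner product formula of \cite{De2}:
\begin{equation}\label{ipf}
\langle T_C,\chi_W\rangle=\tr_F(\gamma_{C,W_{loc}}).
\end{equation}

\section{Proof of Theorem \ref{A}}\label{proofA}

\subsection{Duality and $\mathbb{L}$-packets}
Let $L\in\D_a$ be an irreducible local system, with $a\neq0$. If the map $u*\id_L:L\to e*L$ is zero, then $e*L=0$, because this map becomes invertible after convolution with $e$. Otherwise it is split injective, and so $L\in\E_a$. Thus
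\begin{equation}\label{dich}
\text{either }L\in\E_a\text{ or }e*L=0.
\end{equation}
It follows that $\M_a$ is semisimple, that its simple objects are the $L[d+n]$ with $L\in\E_a$, and that $\E_a\cong D^b(\M_a)$.

Base change and Verdier duality give $\Hom(X*Y,\delta_1)\cong\Hom(X,\Dm Y)$. For $X\in\D_0$, let $\Lambda(X)$ be the graded space of $G$-invariants in the cohomology of the stalk $X_1$. If $X\in\E_0$, then $X\cong X*e$, and so
\begin{equation}\label{Lambda}
\Lambda^i(X)^*\cong\Hom(X,\delta_1[-i])\cong\Hom(X,e[-2n-i]).
\end{equation}
Hence $\Lambda(C)$ lies in degree $-2n$ for all $C\in\C$, and $\Lambda(e)$ is a line. Let $\alpha\neq0$ be the eigenvalue of Frobenius on this line. If $X\in\D_0$ has an $F^b$-structure, averaging over $\pi_0$ gives
\begin{equation}\label{avg}
\tr(F^b\mid\Lambda(X))=\frac1{|\pi_0|}\sum_{gG^\circ\in\pi_0}T_X(1,gF^b).
\end{equation}

Let $M=L[d+n]\in\M_a$ be simple, with $a\ne0$. Let $L^\dagger$ be the pullback under inversion of the dual local system of $L$, and put
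\[
M^\vee=(\Dm M)[2n]\cong L^\dagger[d+n].
\]
The object $\Dm M*M\cong\Dm M*e*M$ has a nonzero map to $\delta_1$. So $e*M^\vee\ne0$, and $M^\vee\in\M_{-a}$ by \eqref{dich}. We have $M^{\vee\vee}\cong M$, and \eqref{Lambda} gives
\begin{equation}\label{adj}
\Hom(X*M^\vee,e)\cong\Hom(X,M)\qquad(X\in\E_a).
\end{equation}
In particular $e$ occurs exactly once in each of $M*M^\vee$ and $M^\vee*M$, and no other shift of $e$ occurs in them.

\begin{lem}\label{packet}
(i) We have $W\in\Irrep_e$ if and only if $W_{loc}\in\E_1$.\\
(ii) We have $\alpha=q^d\sum_{W\in\Irrep_e}\Delta(W_{loc})^2$. In particular $\alpha>0$, and $\M_a\neq0$ for all $a$.
\end{lem}

\begin{proof}
(i) By naturality, $\gamma_{e,L}\circ(u*\id_L)=u*\id_L$ for $L\in\D_1$. By \eqref{ipf} and \eqref{dich}, $\langle T_e,\chi_W\rangle$ is therefore $\Delta(W_{loc})$ if $W_{loc}\in\E_1$, and $0$ otherwise. So $T_e$ is the sum of the primitive idempotents $\Delta(W_{loc})\chi_W$ with $W_{loc}\in\E_1$.

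(ii) By Lang's theorem, the orbit of $y\in GF$ consists of $|\pi_0|\,q^d/|G_y|$ components. Hence \eqref{avg} gives $\alpha=q^d\sum_{\langle y\rangle}T_e(1,y)/|G_y|$, and we substitute the expression for $T_e$ just found. Since $\alpha\neq0$, we get $\M_1\ne0$. For $a>0$ replace $F$ by $F^a$, and for $a<0$ dualize.
\end{proof}

This proves Theorem \ref{A}(i).

\subsection{Convolution and perversity}

\begin{lem}\label{diag}
If $a\ne0$ and $M\in\M_a$ is simple, then $M*M^\vee\in\C$.
\end{lem}

\begin{proof}
Suppose that $C[k]$ occurs in $M*M^\vee$, where $C\in\C$ is simple with dual $C'$. Then $e[k]$ occurs in $C'*M*M^\vee$, so $M[k]$ occurs in $C'*M$ by \eqref{adj}. Hence $M[rk]$ occurs in $C'^{*r}*M$ for all $r\geq1$. But $\C$ has finitely many simple objects, so only finitely many shifts of $M$ occur in the objects $D*M$ with $D\in\C$. Thus $k=0$.
\end{proof}

\begin{prop}\label{perv}
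We have $\alpha=q^{-n}$. For every $a\neq0$ we have $\M_a*\M_{-a}\subset\C$ and $\C*\M_a\subset\M_a$.
\end{prop}

\begin{proof}
By Theorem \ref{Bo}(i), $e$ is pure of some weight $w$. Its costalk at $1$ has weights $\ge w$ and contains the Frobenius-fixed class $u$ in degree $0$, so $w\le0$. Its stalk at $1$ has weights $\leq w$ and contains $\Lambda(e)$ in degree $-2n$. Hence $\alpha\le q^{-n}$.

Let $a>0$, and let $M=L_1[d+n]$ and $N=L_2[d+n]$ be simple objects of $\M_a$. By Lemma \ref{diag},
\[
(M*N^\vee)*(N*M^\vee)\cong(N^\vee*N)*(M*M^\vee)
\]
is a nonzero object of $\C$. In a fusion category a product of nonzero objects is nonzero. So there is an integer $j$ with $M*N^\vee\in\C[j]$ and $N*M^\vee\in\C[-j]$. After exchanging $M$ and $N$, we may assume $j\ge0$.

Give $L_i$ the $F^a$-structure $\theta_{L_i}^{-1}$, and give $L_i^\dagger$ the dual structure. If $y\in GF^{ar}$ commutes with $x\in GF^a$, it acts on $(L_i)_x$ through the element $x^{-r}y$ of the finite group $G_x$. So all Frobenius eigenvalues on these local systems are roots of unity, and $T_{L_i^\dagger}(x^{-1},y)=\overline{T_{L_i}(x,y)}$. Put
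\[
A=L_1*L_2^\dagger,\qquad B=L_2*L_1^\dagger .
\]
We bound the eigenvalues of $F^a$ on $\Lambda(A*B)$ from above and then exhibit a large one.

Let $r\ge1$, $Q=q^{ar}$ and $y\in GF^{ar}$. Proposition \ref{lef}(i) gives $T_B(x^{-1},y)=\overline{T_A(x,y)}$, and then
\[
T_{A*B}(1,y)=\sum_{x\in G_y}|T_A(x,y)|^2 .
\]
By Deligne's theorem \cite[3.3.1]{D}, the Frobenius eigenvalues on the stalks of $\mathcal{H}^i(A)$ have absolute value at most $Q^{i/2}$. Since $A[2d+n-j]$ is perverse, the support of $\mathcal{H}^i(A)$ has dimension at most $2d+n-j-i$. It therefore contains $O(Q^{2d+n-j-i})$ points of $G_y$. So the sum above is $O(Q^{2d+n-j})$ as $r\to\infty$, and by \eqref{avg} so is $\tr(F^{ar}\mid\Lambda(A*B))$. As $A*B$ is a shift of an object of $\C$, the space $\Lambda(A*B)$ lies in a single degree. Hence every eigenvalue of $F^a$ on it has absolute value at most $q^{a(2d+n-j)}$.

By \eqref{Lambda} and \eqref{adj}, the spaces $\Lambda(L_2^\dagger*L_2)$ and $\Lambda(L_1*L_1^\dagger)$ are lines in degree $2d$. Contraction and the trace map on $H^{2d}_c$ identify each with $\Ql(-d)$, so $F^a$ acts on them by $q^{ad}$. The part of $L_2^\dagger*L_2$ formed by shifts of $e$ is a Frobenius-stable summand $e\otimes\ell$. Here $\ell$ is a graded line, and applying $\Lambda$ shows that $F^a$ acts on $\ell$ by $(q^d/\alpha)^a$. Therefore $\Lambda(A*B)$ contains $\Lambda(L_1*L_1^\dagger)\otimes\ell$, on which the eigenvalue is $(q^{2d}/\alpha)^a$.

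Comparing, we get $q^{2d}/\alpha\le q^{2d+n-j}$, that is,
\[
1\le q^j\le q^n\alpha\le1 .
\]
So $\alpha=q^{-n}$ and $j=0$. Thus $\M_a*\M_{-a}\subset\C$ for $a>0$, and the braiding gives the same for $a<0$.

Finally, let $C\in\C$ and $M,N\in\M_a$, with $N$ simple. If $N[k]$ occurs in $C*M$, then $e[k]$ occurs in $C*(M*N^\vee)\in\C$. Hence $k=0$.
\end{proof}

\subsection{Invertibility}
Each $\M_a$ with $a\ne0$ is now a nonzero $\C$-module category. It is indecomposable: for simple $M,N\in\M_a$, the object $N$ occurs in $(N*M^\vee)*M$. For $Z\in\E_{b-a}$, let $R_Z:\M_a\to\E_b$ be the $\C$-module functor $Y\mapsto Y*Z$.

\begin{lem}\label{morita}
Let $a,b\ne0$. Every morphism of module functors $R_Z\to R_{Z'}$ is induced by a unique morphism $Z\to Z'$. Every module functor $\Phi:\M_a\to\M_b$ is isomorphic to some $R_Z$, and $Z\in\C$ if $a=b$.
\end{lem}

\begin{proof}
Choose a simple $M\in\M_a$ and maps $e\xrightarrow{\,i\,}M^\vee*M\xrightarrow{\,p\,}e$ with $pi=\id$. Given $\eta:R_Z\to R_{Z'}$, let $f$ be the composite
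\[
Z\xrightarrow{\,i*1\,}M^\vee*M*Z\xrightarrow{\,1*\eta_M\,}M^\vee*M*Z'\xrightarrow{\,p*1\,}Z'.
\]
For $Y\in\M_a$ we have $Y*M^\vee\in\C$, so $\id_{Y*M^\vee}*\eta_M=\eta_{Y*M^\vee*M}$. Naturality of $\eta$ for the map $\id_Y*i$ then gives $\id_Y*f=\eta_Y$. If $\eta$ is induced by a morphism $f'$, the composite above is $f'$. This gives uniqueness.

The maps $i$ and $p$ make $\Phi(Y)$ a retract of $\Phi(Y*M^\vee*M)\cong Y*M^\vee*\Phi(M)$, naturally in $Y$ and compatibly with the action of $\C$. So $\Phi$ is a retract of the module functor $R_{M^\vee*\Phi(M)}$. By the first part, the corresponding idempotent cuts out a summand $Z$ of $M^\vee*\Phi(M)$, and $\Phi\cong R_Z$. If $a=b$, then $M^\vee*\Phi(M)\in\C$.
\end{proof}

For $a=b=1$ the lemma says that the right action identifies $\C$ with $\Fun_\C(\M,\M)$. This proves Theorem \ref{A}(ii).

\section{Proof of Theorem \ref{B}}\label{proofB}

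\subsection{An invertible object}

\begin{lem}
For some $m>0$ there is an object $P\in\E_m$ which is invertible in $\bigoplus_a\E_a$ and has an $F$-structure.
\end{lem}

\begin{proof}
By (F1), there is an equivalence of module categories $\M_a\cong\M_{a+k}$ for some $a,k>0$. Applying Lemma \ref{morita} to it and to its inverse, we get an invertible object $Z\in\E_k$. Put $P=Z*Z^{(1)}*\dots*Z^{(k-1)}$. Use $\beta$ to move the first factor to the end. Since $\theta$ gives $Z^{(rk)}\cong Z$ for all $r$, we obtain $P\cong Z^{(1)}*\dots*Z^{(k)}=P^{(1)}$.
\end{proof}

Fix such a $P$ and an $F$-structure on it. Since $\End(P)\cong\End(e)$ is one-dimensional, $P$ is a shift of an irreducible local system, supported on one orbit $\langle y\rangle\subset GF^m$. In particular $\Delta(P)\neq0$.

The functor $X\mapsto X*P$ is an equivalence. So every $X\in\E_a$ has a unique $F^m$-structure $\psi_X$ for which
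\begin{equation}\label{triv}
\gamma_{X,P}=\id_{X*P}.
\end{equation}
For $C\in\C$ we have
\begin{equation}\label{mult}
\psi_{C*X}=\psi_C*\psi_X .
\end{equation}
Indeed, by \eqref{hex} the double braiding of $C*X$ with $P$ is a composite of four braidings. The two middle ones compose to $\psi_C^{-1}*\id_P$, and the two outer ones then form the double braiding of $X$ with $P$.

\subsection{Character degrees as Frobenius--Perron dimensions}

\begin{prop}\label{FP}
For all $C\in\C$ and all $Y\in\E_k$ with $k>0$, we have
\[
\Delta(C*Y)=\FPdim(C)\,\Delta(Y).
\]
Moreover $\FPdim(C)$ is an integer.
\end{prop}

\begin{proof}
The $F$-structure of $P$ makes the centralizer of $y$ in $\tG$ act on the stalk $P_y$, through the operators $[x]$. For $X\in\E_a$ with the structure $\psi_X$, consider the finite sum
\[
\rho(X)=\sum_{x\in GF^a,\ xy=yx}T_X(x,y)\,[x]\ \in\End(P_y).
\]
If $a+m>0$, then \eqref{triv} and Proposition \ref{lef}(ii) give
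\[
\Delta(X*P)=\tr_F(\gamma_{X,P})=\frac{1}{|G_y|}\tr\bigl(\rho(X)\mid P_y\bigr).
\]
By \eqref{mult} and Proposition \ref{lef}(i), $\rho(C*X)=\rho(X)\rho(C)$. Now $T_C(\,\cdot\,,y)$ is a class function on $G_y$, and $P_y$ is an irreducible representation of $G_y$ up to shift. By Schur's lemma, $\rho(C)$ is a scalar $\omega(C)$. Every $Y\in\E_k$ has the form $X*P$ with $X\in\E_{k-m}$. Hence
\[
\Delta(C*Y)=\omega(C)\,\Delta(Y).
\]
Take $Y$ to be a simple object of $\M$. The formula shows that $\omega$ is a character of $K_0(\C)$. On nonzero objects of $\M$, the function $\Delta$ is rational and has constant sign $(-1)^{d+n}$. For $C\neq0$, the object $C*Y$ is nonzero and lies in $\M$. So $\omega(C)$ is positive and rational. By (F2), $\omega=\FPdim$. Its values are rational algebraic integers, hence integers.
\end{proof}

\subsection{Positivity of dimensions}
We now prove Theorem \ref{B}(i). Let $C\in\C$ be simple, and let $b=\beta_{P,C}:P*C\to C*P$. By \eqref{triv} and \eqref{twist},
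\[
(1*\psi_C)\,\beta_{C,P}=b^{-1},\qquad \theta_{C*P}^{-1}=(\theta_C^{-1}\psi_C)*\theta_P^{-1}.
\]
By \eqref{hex},
\[
\beta_{C*P,\,C*P}=(1*\beta_{C,P}*1)(\beta_{C,C}*\beta_{P,P})(1*b*1).
\]
Combining these identities, we find
\[
\sigma_{C*P}=(1*b*1)^{-1}\,(\sigma_C*\sigma_P)\,(1*b*1).
\]
Write $C*C=\bigoplus_D D\otimes V_D$ with $D$ simple, and let $s_D$ be the trace of $\sigma_C$ on $V_D$. The object $P*P$ is invertible, so $\sigma_P$ is a scalar. Propositions \ref{lef}(iii) and \ref{FP} now give
\[
\FPdim(C)\,\Delta(P)=\tr_F(\sigma_{C*P})=\sum_D s_D\FPdim(D)\,\tr_F(\sigma_P)=\sum_D s_D\FPdim(D)\,\Delta(P).
\]
Thus $\FPdim C=\sum_D s_D\FPdim D$.

On the other hand, in any ribbon category the trace of $\sigma_C=\theta_C^{-1}\beta_{C,C}$ is $\dim C$. So $\dim C=\sum_D s_D\dim D$. By (F2), every simple $D$ has $\dim D=\pm\FPdim D$. Since $\dim(C*C)=(\dim C)^2=\FPdim(C*C)$, the sign is $+$ for each $D$ occurring in $C*C$. The two sums therefore agree, and $\dim C=\FPdim C$.

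\subsection{Completion of the proof}
By part (i) and (F3), $\M$ has a normalized module trace $\tr^+$ with positive dimensions, and the only other normalized one is $-\tr^+$. Consider the two positive vectors
\[
\bigl(\tr^+(\id_{M_W})\bigr)_{W\in\Irrep_e}\quad\text{and}\quad\bigl(\Delta(W_{loc})\bigr)_{W\in\Irrep_e}.
\]
Both are eigenvectors of the matrix describing convolution with the sum of the simple objects of $\C$. For the first this holds because $\tr^+$ is a module trace, and for the second by Proposition \ref{FP}. That matrix has positive entries, since $\M$ is indecomposable. By the Frobenius--Perron theorem the two vectors are proportional.

A trace on a semisimple category is determined by the dimensions of the simple objects. Hence $\tr^+=(-1)^{d+n}c\,\tr_F$ on $\M$ for some $c>0$. By Lemma \ref{packet}(ii) and Proposition \ref{perv},
\[
\dim\C=c^2\sum_{W\in\Irrep_e}\Delta(W_{loc})^2=c^2q^{-d}\alpha=c^2q^{-d-n}.
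\]
Since $d+n=2d-2d_e$, we get $c=q^{d-d_e}\sqrt{\dim\C}$ and $(-1)^{d+n}=(-1)^{2d_e}$. This proves (ii). Finally, \eqref{ipf} gives
\[
\langle T_C,\chi_W\rangle=(-1)^{d+n}\tr_F(\gamma_{C,M_W})=c^{-1}\tr^+(\gamma_{C,M_W})=c^{-1}S^+_{C,M_W},
\]
which is (iii). \qed

\end{document}
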